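# Four symbols suffice: a short proof that translation-invariant marginals are not semialgebraic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Navascués proved that, for 2947 symbols, the set of nearest-neighbour marginals of translation-invariant distributions on $\mathbb Z^2$ is not semialgebraic and has smoothly curved pieces of boundary. We prove both assertions by short counting arguments. Four symbols suffice for the first and ten for the second.

## 1. Statement and previous work

A *field* is a random map $X$ from $\mathbb Z^2$ to an alphabet of $d$ symbols whose law is invariant under translations. Its *marginal* is $P=(P_h,P_v)\in\mathbb R^{2d^2}$, where $P_h$ is the law of $(X(0,0),X(1,0))$ and $P_v$ is the law of $(X(0,0),X(0,1))$. Let $M_d$ be the set of all marginals. It is convex, since a mixture of fields is a field.

A set is *semialgebraic* if it is a finite Boolean combination of sets defined by real polynomial inequalities.

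**Theorem.**

1. *For every $d\ge4$, the set $M_d$ is not semialgebraic.*
2. *For every $d\ge10$, some proper face $F$ of $M_d$ is mapped by a linear map onto*
$$S=\{(p,q):p^2\le q\le p\},$$
*the region bounded by an arc of a parabola and its chord. Moreover, there is an affine plane $\Pi$ with $\Pi\cap M_d\subseteq F$ such that the boundary of $\Pi\cap M_d$ in $\Pi$ contains an arc of a parabola.*

**Previous work.** The best previous result I know is the main geometric theorem of Wang and Navascués [1]: for $d\ge2947$, the set $M_d$ is not semialgebraic, and its boundary has both flat and smoothly curved pieces. For the second assertion they exhibit a face of $M_d$ with a planar linear image bounded by a smoothly curved arc and its chord.

Their proof uses Kari's tilings to simulate an irrational rotation of the plane. It then uses equidistribution, Niven's theorem, a limiting construction of invariant measures, and the transcendence of the arccosine function. They also show, with computer assistance, that $M_2$ and $M_3$ are polytopes. They ask how far 2947 can be lowered, noting that the transition might occur as early as $d=4$.

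Earlier, Chazottes, Gambaudo, Hochman and Ugalde [2] showed that marginal sets on sufficiently large windows have uncountably many extreme points.

**What is new.** The theorem above contains that of [1], and its proof uses none of the machinery just listed. Part 1 lowers 2947 to 4. This is optimal by the results of [1] for $d\le3$, which I neither use nor recheck. Part 2 lowers 2947 to 10, and finds the curved arc in a cross-section of $M_d$ itself as well as in a projection. I do not claim that 10 is optimal.

**Borrowed ideas.** Passing to a face defined by tiling rules and measuring two frequencies is the strategy of [1]. The idea behind Part 2, forcing horizontal and vertical lines to have equal density so that their crossings have the squared density, appears in a lattice-gas model of Miękisz [3] with longer-range rules. I implement it with telescoping carries and differences of integer parts, as in Kari [4]. Part 1 ends with a standard device, meeting an algebraic curve in an infinite discrete set. This was recently used for quantum correlations in [5].

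## 2. Two preliminaries

**Rules give faces.** Forbid some horizontal and vertical pairs of symbols, and let $F$ be the set of $P\in M_d$ that vanish on the forbidden pairs. Since probabilities are nonnegative, $F$ is a face of $M_d$. It is proper, because it omits the marginal of the independent uniform field. So it lies in the relative boundary of $M_d$.

By translation invariance, a field has its marginal in $F$ exactly when it almost surely obeys the rules everywhere. We call such a field *valid*. Rules on $m$ symbols can be used for every $d\ge m$, by also forbidding all pairs that contain an unused symbol.

**Semialgebraic sets.** The only result we quote, also used in [1], is the Tarski–Seidenberg theorem [6, §2.2]: a linear image of a semialgebraic set is semialgebraic. Note that a semialgebraic subset of $\mathbb R$ is a finite union of points and intervals, because a nonzero polynomial has finitely many roots.

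## 3. Proof of Part 1

Use the symbols $W$ (wall), $B$ (below), $D$ (diagonal) and $A$ (above), with these rules:

- Both horizontal neighbours of a $W$ are $W$.
- Directly above $W$ or $B$ comes $B$ or $D$.
- Directly above $D$ or $A$ comes $A$ or $W$.

Each row either is a *wall*, consisting only of $W$, or contains no $W$. No two walls are adjacent. Call the $k\ge1$ rows between two consecutive walls a *strip of height $k$*. Read upwards, each column of a strip is $B\cdots B\,D\,A\cdots A$, where either run may be empty. Here is a strip of height 4 with its two walls.

```
W W W W W W W W W W W W
A A A D A A A D A A A D
A A D B A A D B A A D B
A D B B A D B B A D B B
D B B B D B B B D B B B
W W W W W W W W W W W W
```

Call a $D$ a *reset* if its right neighbour is not $B$. If a $D$ in a strip is not a reset, then the $D$ in the next column of that strip is strictly higher. In a strip of height $k$ this cannot happen $k$ times in succession. Therefore:

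$$\text{any $k$ consecutive columns of a strip of height $k$ contain a reset.}\tag{1}$$

For a valid field, let $w$ be the probability that the origin is $W$, and let $r$ be the probability that it is a reset. Both are linear functions of the marginal.

**Claim.** *A number $w>0$ arises from a valid field with $(1-w)r=w^2$ if and only if $w\in\{\frac12,\frac13,\frac14,\dots\}$.*

The claim proves Part 1. If $M_d$ were semialgebraic, so would be the set of marginals in the face $F$ with $w>0$ and $(1-w)r=w^2$. So would its image under the linear function $w$. But that image is $\{\frac12,\frac13,\dots\}$, which is not a finite union of points and intervals.

*Proof of the claim.* For the "if" direction, fix $k\ge1$ and take the pictured pattern with height $k$, in which the $D$ visits heights $1,2,\dots,k$ cyclically. Repeat it vertically, and shift it uniformly at random modulo its periods $(k,0)$ and $(0,k+1)$. This gives a valid field with one reset per period cell. Hence
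$$w=\frac1{k+1},\qquad r=\frac1{k(k+1)},\qquad (1-w)r=w^2 .$$

For the "only if" direction, take any valid field. Let $w_k$ be the probability that row 0 is the wall directly beneath a strip of height $k$. We show that
$$\sum_{k\ge1}w_k=w,\qquad \sum_{k\ge1}k\,w_k\le1-w,\qquad \sum_{k\ge1}\frac{w_k}{k}\le r.\tag{2}$$

The events "row $y$ is the highest wall", for $y\in\mathbb Z$, are disjoint and equally likely, so they have probability zero. This gives the first relation.

For $1\le j\le k$, let $E_{k,j}$ be the event that row 0 is the $j$th row from the bottom of a strip of height $k$. These events are pairwise disjoint, and on each of them the origin is not $W$. By translation invariance $\Pr[E_{k,j}]=w_k$. This gives the second relation.

On the event defining $w_k$, the box $\{1,\dots,k\}^2$ contains a reset, by (1). Take a union bound over its sites $(x,j)$, and translate each site to the origin:
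$$w_k\le k\sum_{j=1}^k\Pr[E_{k,j}\text{ and the origin is a reset}].$$
Dividing by $k$ and summing over $k$ gives the third relation, again by disjointness.

By (2) and the Cauchy–Schwarz inequality,
$$w^2\le\Big(\sum_k k\,w_k\Big)\Big(\sum_k\frac{w_k}{k}\Big)\le(1-w)r .$$
Suppose that $w>0$ and the two ends are equal. Equality in Cauchy–Schwarz makes the sequences $\sqrt{kw_k}$ and $\sqrt{w_k/k}$ proportional. So exactly one $w_k$ is nonzero, and it equals $w$. Equality in the second step then gives $kw=1-w$, that is, $w=1/(k+1)$. ∎

## 4. Proof of Part 2

A symbol is now a quadruple of bits $(a,b,c,s)$. Writing primes for the bits of a neighbour, impose these rules, with arithmetic in $\mathbb Z$:
$$\begin{aligned}
\text{right neighbour:}&\qquad b'=b,\qquad s'=s+c-a;\\
\text{upper neighbour:}&\qquad a'=a,\qquad s'=s+c-b.
\end{aligned}\tag{3}$$
Since $s'$ is a bit, $s=c=0$ forces $a=b=0$, and $s=c=1$ forces $a=b=1$. So only ten symbols are needed: $0000$, $1111$, and the eight with $s\ne c$.

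Let $F$ be the face defined by (3). Define the linear map
$$\pi(P)=(p,q)=(\mathbb E[a],\ \mathbb E[ab]),$$
where the bits are read at the origin and unused symbols contribute zero.

**Step 1: $\pi(F)\subseteq S$.** Take a valid field, and let a bar denote the average over an $N\times N$ box. The bit $a$ is constant along columns and $b$ is constant along rows, so $\overline{ab}=\bar a\,\bar b$.

By (3), the sum of $c-a$ along each row of the box telescopes to a difference of two bits. So does the sum of $c-b$ along each column. Hence $|\bar c-\bar a|\le1/N$ and $|\bar c-\bar b|\le1/N$, which gives $\bar b\ge\bar a-2/N$. Taking expectations,
$$q=\mathbb E[\bar a\,\bar b]\ \ge\ \mathbb E[\bar a^2]-\frac2N\ \ge\ p^2-\frac2N .$$
As $N$ is arbitrary, $q\ge p^2$. Also $q\le p$, since $ab\le a$.

**Step 2: $\pi(F)\supseteq S$.** Fix $p\in[0,1]$, and let $U,V$ be independent and uniform in $[0,1)$. At the site $(x,y)$ put $u=U+px$ and $v=V+py$, and define
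$$\begin{aligned}
a&=\lfloor u+p\rfloor-\lfloor u\rfloor, &\qquad c&=\lfloor u+v+p\rfloor-\lfloor u+v\rfloor,\\
b&=\lfloor v+p\rfloor-\lfloor v\rfloor, & s&=\lfloor u+v\rfloor-\lfloor u\rfloor-\lfloor v\rfloor .
\end{aligned}$$
All four are bits. A step to the right adds $p$ to $u$, which fixes $b$ and changes $s$ by $c-a$. A step upwards adds $p$ to $v$, which fixes $a$ and changes $s$ by $c-b$. Thus (3) holds.

The bits depend only on $(u,v)$ modulo 1, and the uniform law on $(\mathbb R/\mathbb Z)^2$ is invariant under translations. So this is a valid field. Call its marginal $P^{(p)}$.

At the origin, $a$ and $b$ are independent and each has mean $p$. Hence $\pi(P^{(p)})=(p,p^2)$. The convex hull of these points is $S$, and $\pi(F)$ is convex. Therefore $\pi(F)=S$.

This already proves the curvature assertion in the sense of [1]. The last step proves the additional statement about a cross-section.

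**Step 3: the cross-section.** In the field of Step 2, the symbols at $(0,0)$, $(1,0)$ and $(0,1)$ are determined by the integer parts of
$$U+jp,\qquad V+jp,\qquad U+V+jp\qquad(j=0,1,2).$$
The values of these integer parts cut the unit cube of triples $(U,V,p)$ into finitely many convex polyhedra. Each coordinate of $P^{(p)}$ is the sum of the areas of the slices, at height $p$, of a fixed subfamily of these polyhedra.

Choose $\varepsilon\in(0,1)$ so that none of the polyhedra has a vertex at a height in $(0,\varepsilon)$. On this interval the vertices of each slice move affinely in $p$ along fixed edges, so its area is a polynomial of degree at most two. Thus there are vectors $Q_0,Q_1,Q_2$ with
$$P^{(p)}=Q_0+pQ_1+p^2Q_2\qquad(0<p<\varepsilon).$$

Comparing coefficients shows that each $Q_i$ vanishes on the forbidden pairs, and that
$$\pi(Q_0+pQ_1+qQ_2)=(p,q)\qquad\text{for all }p,q\in\mathbb R.$$
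So the points $Q_0+pQ_1+qQ_2$ form a plane $\Pi$ with coordinates $(p,q)$, and $\Pi\cap M_d\subseteq F$. By Step 1, $\Pi\cap M_d$ lies in $\{q\ge p^2\}$. By Step 2, it contains the arc $\{(p,p^2):0<p<\varepsilon\}$. This arc therefore lies on its boundary in $\Pi$. ∎

## 5. Two consequences

**No semidefinite description.** Positive semidefiniteness of a matrix with polynomial entries is a semialgebraic condition. By Part 1 and Tarski–Seidenberg, no finite semidefinite program describes $M_d$ for $d\ge4$. This holds even if auxiliary variables and polynomial functions of the marginal are allowed.

**Curved surfaces.** Let $d\ge11$, and let $R$ be the marginal of the constant field on a symbol $*$ not used in Section 4. Consider the three-dimensional affine space of points
$$(1-t)R+tQ_0+pQ_1+qQ_2 .$$
In a field with such a marginal, $*$ is adjacent only to $*$. So the field is constantly $*$ with probability $1-t$, and otherwise obeys (3). If $t>0$, Step 1 applied to the field conditioned on the second alternative gives $tq\ge p^2$. Mixing $R$ with $P^{(p/t)}$ attains equality whenever $0<t<1$ and $0<p<\varepsilon t$. Hence the boundary of this three-dimensional section of $M_d$ contains an open piece of the quadratic cone $tq=p^2$.
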